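# Acoustic transmission problems: exponential growth and exponentially narrow resonances for analytic convex obstacles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Helmholtz transmission problem for a penetrable obstacle in the plane, with real-analytic boundary of positive curvature and a slower wave speed inside than outside. The solution operator is known to grow faster than any power of the wavenumber $k$ along a sequence, and at most exponentially. We prove that the growth is exponential for every such obstacle and every refractive index outside a set of Hausdorff dimension zero. Moreover, at least $cr^2$ resonances of modulus at most $r$ lie exponentially close to the real axis, which is the largest possible order. Exponential growth was previously available for the disc, by separation of variables. Our proof uses no symmetry or integrability. It shows that most KAM curves of the billiard map attenuate a wave by an arbitrary power of $k$, and that about $k/\log k$ of these curves act in series.

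## 1 Introduction

The high-frequency behaviour of the Helmholtz transmission problem depends on which side of the interface has the larger wavenumber. When the interior wavenumber is the larger, rays running close to the boundary of a convex obstacle are totally reflected for ever. The resulting whispering-gallery modes are the basis of optical microcavities. They also explain why wavenumber-explicit stability bounds need an assumption on the contrast. Two questions about this regime are the following.

- **Q1.** How fast does the solution operator grow with the wavenumber?
- **Q2.** How close to the real axis do the resonances come, and how many come that close?

**Existing work on Q1 and Q2.** We write $n_i$ for the squared ratio of the interior and exterior wavenumbers, and $A_N>0$ for the parameter in the transmission conditions; see (2.2).

(a) For $n_i<1$ there is no growth, and a strip is free of resonances, if the obstacle is smooth with positive curvature [CPV1]. Moiola and Spence [MS] proved the same for star-shaped Lipschitz obstacles when $n_i\le 1/A_N\le1$.

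(b) For $n_i>1$ and smooth obstacles with positive curvature, Popov and Vodev [PV] found resonances with $\operatorname{Im}k=O(|k|^{-\infty})$. Super-algebraic growth through real wavenumbers is deduced in [MS, §6]. The distribution of the resonances is studied further in [CPV2, Ga1].

(c) Bellassoued [Be], following Burq [Bu], showed that for smooth obstacles the growth is at most $e^{Ck}$, and that resonances satisfy $|\operatorname{Im}k|\ge e^{-C|k|}$.

(d) For discs and balls, exponential growth follows from the asymptotics of Bessel functions [Ca, AC].

(e) For analytic systems that are not integrable, normal forms give quasimodes with errors $\exp(-ck^q)$ for some $q<1$. See Popov [Po] for KAM tori, Cardoso and Popov [CP] for elliptic periodic rays, and the summary in [LSW, §1.1].

**The main results of this paper and their novelty.** We close the gap between (b) and (c) for all analytic, positively curved obstacles in the plane, for all $A_N>0$, and for all $n_i>1$ outside a set of Hausdorff dimension zero. Both bounds in (c) are attained up to the value of $C$ (Theorems 3.1 and 3.2). We know of no earlier proof of this for a planar convex obstacle other than the disc, even for an ellipse.

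The difficulty is that no classically forbidden region separates the trapped rays from those that refract out of the obstacle. Both kinds lie on the same energy surface, and only the billiard dynamics keeps them apart. Passage from one kind to the other is called dynamical tunnelling [DH]. It has been studied extensively in physics [GRR, NS, BSU].

We do not try to improve the normal forms in (e). A contour deformation shows that the layer operators couple the two sides of an analytic invariant curve only through exponentially decaying matrix elements. Most KAM curves then attenuate a solution by a large power of $k$. Since these curves have positive measure, $ck/\log k$ of them can be placed in series, provided that the regions between them support no mode of nearly the same frequency. This last condition is the source of the exceptional set.

**Outline of the paper.** Section 2 sets up the problem and recalls standard tools, and §3 states the results. Section 4 treats invariant curves as barriers, and §5 separates frequencies. The main results are proved in §6.

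## 2 Formulation of the problem

### 2.1 Geometric notation

Let $\Omega_i\subset\mathbb R^2$ be a bounded convex open set containing the origin, whose boundary $\Gamma$ is real-analytic with strictly positive curvature. Let $\Omega_o=\mathbb R^2\setminus\overline{\Omega_i}$, and let $\mathbf n$ be the unit normal pointing into $\Omega_o$. After a dilation, $\Gamma$ has an arclength parametrisation $\mathbf x(s)$, $s\in\mathbb T=\mathbb R/2\pi\mathbb Z$. We write $\|\cdot\|_D$ for the $L^2(D)$ norm.

Consider the chord length $\ell(t,s)=|\mathbf x(s)-\mathbf x(t)|$ on $\Sigma=\{0\le s-t\le2\pi\}$. It continues analytically across the edges of $\Sigma$, where it vanishes simply. The billiard map is the area-preserving map of $\mathbb T\times(-1,1)$ given by $\mathcal B(t,-\ell_t)=(s,\ell_s)$. With $\sigma(\xi)=\sqrt{1-\xi^2}$, we have
$$\ell_{ts}=\sigma(\ell_t)\sigma(\ell_s)/\ell>0\quad\text{in the interior of }\Sigma.$$

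By a *curve* we mean the graph $\xi=\zeta(s)$ of an analytic function such that
$$\mathcal B(t,\zeta(t))=(Tt,\zeta(Tt)),\qquad \theta(Tt)=\theta(t)+\omega .$$
Here $\theta$ is the lift of an analytic circle diffeomorphism, $0<Tt-t<2\pi$, and $\omega/2\pi$ is irrational. The only invariant probability measure on a curve is $d\theta/2\pi$. We put
$$\Phi(s)=\int_0^s\zeta,\qquad I=\frac{\Phi(2\pi)}{2\pi},\qquad \Psi(t,s)=\ell(t,s)+\Phi(t)-\Phi(s),\tag{2.1}$$
and call $I$ the *action*. Both first derivatives of $\Psi$ vanish on $s=Tt$, so $\alpha:=\Psi(t,Tt)$ is constant.

**Definition 2.1 (KAM family).** A *KAM family* is a set of curves, lying in a compact subset of $\{0<\xi<1\}$, such that:

1. $\zeta$, $\theta-\mathrm{id}$ and $\theta^{-1}-\mathrm{id}$ are holomorphic and uniformly bounded in a common strip about $\mathbb R$;
2. $|e^{ij\omega}-1|\ge cj^{-2}$ for all $j\ge1$, with a common $c>0$;
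3. the rotation numbers $\omega$ form a set of positive outer measure.

**Lemma 2.2 (Lazutkin, Moser).** *For each $\xi_*\in(0,1)$ there is a KAM family in $\{\xi_*<\xi<1\}$.*

*Proof.* In Lazutkin's analytic coordinates [La], in which $y\asymp\sqrt{1-\xi}$, the billiard map is $(x,y)\mapsto(x+y+O(y^3),y+O(y^4))$. With $y=\tau Y$ it becomes
$$(x,Y)\mapsto(x+\tau Y+O(\tau^3),\,Y+O(\tau^3))$$
on a fixed complex neighbourhood of $\mathbb T\times[1/2,3]$. Area preservation gives the intersection property.

Fix a small $\tau$. The numbers $\omega\in[\tau,2\tau]$ with $|e^{ij\omega}-1|\ge c\tau j^{-2}$ for all $j\ge1$ have positive measure. For each of them, Moser's small-twist theorem [SM, §§32–34] gives an invariant curve $x=\theta+u(\theta)$, $Y=\omega/\tau+v(\theta)$, on which the map is $\theta\mapsto\theta+\omega$. The functions $u,v$ are holomorphic and uniformly small in a fixed strip. ∎

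### 2.2 The Helmholtz transmission problem

Given $n_i>1$ and $A_N>0$, the problem is
$$\begin{aligned}
\Delta u_i+k^2n_iu_i&=f_i\ \text{ in }\Omega_i,&\qquad u_o&=u_i\ \text{ on }\Gamma,\\
\Delta u_o+k^2u_o&=f_o\ \text{ in }\Omega_o,&\partial_{\mathbf n}u_o&=A_N\partial_{\mathbf n}u_i\ \text{ on }\Gamma,
\end{aligned}\tag{2.2}$$
with $u_o$ outgoing. Throughout,
$$\nu=1/n_i\in(0,1),\qquad \kappa=\sqrt{n_i}\,k .$$

Let $P$ act as $-\nu\Delta$ in $\Omega_i$ and as $-\Delta$ in $\Omega_o$, on piecewise $H^2$ functions satisfying the transmission conditions. It is self-adjoint in $L^2(w\,dx)$, where $w=A_N$ in $\Omega_i$ and $w=\nu$ in $\Omega_o$. It is a black-box operator in the sense of [SZ]; see [LSW, §2].

Fix $\chi_1,\chi_2\in C_c^\infty(\mathbb R^2)$ equal to one near $\overline{\Omega_i}$, and let $R_\chi(k)=\chi_1(P-k^2)^{-1}\chi_2$ be the outgoing cut-off resolvent. Up to a piecewise-constant factor in the data, this is the cut-off solution operator of (2.2). The *resonances* are the poles of its continuation across the positive real axis, counted with multiplicity.

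We also fix a disc $B_R\supset\overline{\Omega_i}$, independently of $\chi_1,\chi_2$. By an *eigenfunction* we mean a normalised eigenfunction $u$ of $P$ in $B_R$ with a Dirichlet condition on $\partial B_R$. If its eigenvalue is $k^2$, we call $\kappa$ its *frequency* and
$$U=(u|_\Gamma,\ \kappa^{-1}\partial_{\mathbf n}u_i)$$
its *data*. There are $O(r^2)$ frequencies below $r$, uniformly in $\nu\in(0,1)$. By elliptic regularity, $U$ is smooth, $\|U\|_\Gamma\le C\kappa$, and $\|\partial_{\mathbf n}u\|_{\partial B_R}\le C\kappa^2$.

All estimates below are for large $\kappa$. Their constants are independent of $\kappa$, of the eigenfunction, and of the curve within a given KAM family.

### 2.3 Layer potentials

Let $\mathcal S_\lambda,\mathcal D_\lambda$ be the single- and double-layer potentials of $G_\lambda(\mathbf x,\mathbf y)=\frac i4H_0^{(1)}(\lambda|\mathbf x-\mathbf y|)$, and let $S_\lambda,D_\lambda$ be the corresponding boundary operators. For smooth $W=(f,g)$ on $\Gamma$, put
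$$\mathcal V_iW=\kappa\mathcal S_\kappa g-\mathcal D_\kappa f,\qquad \mathcal V_oW=\mathcal D_kf-A_N\kappa\mathcal S_kg .$$
Let $MW$ be the vector of four functions formed by the exterior Cauchy data of $\mathcal V_iW$ and the interior Cauchy data of $\mathcal V_oW$. Its two Dirichlet components are
$$M_1W=\kappa S_\kappa g-(D_\kappa+\tfrac12)f,\qquad M_2W=(D_k-\tfrac12)f-A_N\kappa S_kg .$$

For the data $U$ of an eigenfunction $u$, Green's formula gives
$$\mathcal V_iU=u1_{\Omega_i},\qquad \mathcal V_oU=-\int_{\partial B_R}G_k(\cdot,\mathbf y)\,\partial_{\mathbf n}u(\mathbf y)\,ds(\mathbf y)\quad\text{in }\Omega_i.\tag{2.3}$$

Fix $\chi\in C_c^\infty(B_R)$, equal to one near $\overline{\Omega_i}$ and supported where $\chi_1=\chi_2=1$. Define the *defect* of $W$ by
$$\varepsilon(W)=\|MW\|_{H^2(\Gamma)}+\|\mathcal V_oW\|_{H^1(\operatorname{supp}\nabla\chi)} .$$
By the jump relations, the interior Cauchy data of $\mathcal V_iW$ and the exterior Cauchy data of $\mathcal V_oW$ differ from $(f,\kappa g)$ and $(f,A_N\kappa g)$ by components of $MW$. Lift the mismatch to a function $L\in H^2(\Omega_o)$, supported in $\operatorname{supp}\chi$, of norm $O(\varepsilon(W))$. Let $v[W]$ equal $\mathcal V_iW$ in $\Omega_i$ and $\chi\mathcal V_oW-L$ in $\Omega_o$. Then $v[W]$ lies in the domain of $P$, and
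$$\|(P-k^2)v[W]\|\le C\kappa^2\varepsilon(W).\tag{2.4}$$

We use the semiclassical calculus on $\mathbb T$ with parameter $1/\kappa$ [Zw]. On the region of total reflection, $\mathcal T=\{\sqrt\nu<\xi<1\}$, put
$$q=\sqrt{\xi^2-\nu},\qquad z=\sigma^{-1/2}(\sigma+iq/A_N),\qquad z^*=\sigma^{-1/2}(\sigma-iq/A_N).$$
A function of $\xi$ also denotes the corresponding Fourier multiplier, cut off outside the region under consideration. Let $\mathcal U$ be the microlocally unitary quantisation of $\mathcal B$ with leading kernel $e^{i\pi/4}(\kappa\ell_{ts}/2\pi)^{1/2}e^{i\kappa\ell}$.

**Lemma 2.3 (Leading terms).** *Let $Z\subset\mathcal T$ be compact and $\mathcal B$-invariant. After composition on either side with a microlocal cut-off supported near $Z$,*
$$\begin{aligned}
-2\sigma^{1/2}M_1W&=\sigma^{-1/2}(\sigma f-ig)+i\,\mathcal U\sigma^{-1/2}(\sigma f+ig),\\
-2M_2W&=f+A_Nq^{-1}g,
\end{aligned}\tag{2.5}$$
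*up to operators of norm $O(\kappa^{-1})$ on $L^2(\Gamma)$. If $W$ is bounded in $L^2(\Gamma)$ and microlocalised near $Z$, and $y$ is the distance to $\Gamma$, then*
$$\mathcal V_oW=\tfrac12e^{-\kappa yq}(f-A_Nq^{-1}g)+o(\kappa^{-1/2})\quad\text{in }L^2(B_R\cap\Omega_o).\tag{2.6}$$

*Proof.* This is the standard description of layer operators away from glancing [HZ], [Ga2, Chapter 4]. The part of $S_\lambda$ near the diagonal is pseudodifferential. Its principal symbol is $i/(2\kappa\sigma)$ for $\lambda=\kappa$ and $1/(2\kappa q)$ for $\lambda=k$. The corresponding part of $D_\lambda$ is $O(\kappa^{-1})$.

Away from the diagonal, $G_\lambda\sim e^{i\pi/4}(8\pi\lambda\ell)^{-1/2}e^{i\lambda\ell}$. For $\lambda=k$ this part is negligible, since $\xi>\sqrt\nu$. Thus, to leading order,
$$2\kappa S_\kappa=\sigma^{-1/2}(i+\mathcal U)\sigma^{-1/2},\quad 2D_\kappa=i\sigma^{-1/2}\mathcal U\sigma^{1/2},\quad 2\kappa S_k=q^{-1},\quad D_k=0,$$
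which gives (2.5). Formula (2.6) is the leading term of the elliptic parametrix for the exterior equation. ∎

## 3 Main results

Fix $\Omega_i$ as in §2.1 and $A_N>0$. There is a set $\mathcal E\subset(1,\infty)$ of Hausdorff dimension zero such that the following three results hold for every $n_i\in(1,\infty)\setminus\mathcal E$.

### 3.1 Growth of the solution operator (answering Q1)

**Theorem 3.1 (Exponential growth through real wavenumbers).** *There is $c>0$ such that, for every large $r$, the interval $[r,8r]$ contains a wavenumber $k$ with*
$$\|R_\chi(k)\|_{L^2\to L^2}\ge e^{ck}.$$

### 3.2 Resonances near the real axis (answering Q2)

**Theorem 3.2 (Exponentially narrow resonances).** *There is $c>0$ such that, for every large $r$, at least $cr^2$ resonances lie in*
$$r\le\operatorname{Re}k\le32r,\qquad -e^{-cr}\le\operatorname{Im}k<0 .$$

**Corollary 3.3 (Local energy decays no faster than logarithmically).** *There is $c>0$ with the following property. For every large $t$ there is $v$, supported in $B_R$ with $\|v\|_{H^1}=1$, such that the solution of $u_{tt}+Pu=0$, $u(0)=0$, $u_t(0)=v$ satisfies*
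$$\|\nabla u(t)\|_{B_R}+\|u_t(t)\|_{B_R}\ge c/\log t .$$

### 3.3 Discussion of the main results in the context of previous results

Together with [Be], Theorem 3.1 gives
$$0<\limsup_{k\to\infty}k^{-1}\log\|R_\chi(k)\|_{L^2\to L^2}<\infty .$$
The exponential growth computed for the disc in [MS, §6.2] therefore does not depend on its symmetry. The order $r^2$ in Theorem 3.2 matches the general upper bound for resonances near the real axis [SZ].

**Remark 3.4 (The hypotheses).** We do not know whether $\mathcal E$ can be taken to be empty. Apart from a countable set, it consists of indices at which modes coincide infinitely often to super-algebraic accuracy. The dimension matters because KAM curves disconnect the phase space of a planar billiard. KAM tori do not do so in higher dimensions, and we make no claim there.

**Remark 3.5 (Bibliographic remarks).** Exponential decay across KAM curves was observed numerically in [GRR]. The iteration in §6 is of the type used for Anderson localisation [FS]. The idea of separating eigenvalues through their different speeds under a change of parameter comes from Hassell [Ha] and, for KAM systems, from Gomes and Hassell [GH].

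## 4 Invariant curves as barriers

In this section we fix a KAM family lying in a compact subset of $\mathcal T$. Each curve defines an orthonormal basis of $L^2(\Gamma)$,
$$e_\mu(s)=(2\pi)^{-1/2}e^{i\kappa\Phi(s)+i\mu s},\qquad \mu\in\mathbb Z-\kappa I .$$
Let $\Pi$ be the orthogonal projection onto the modes $\mu\ge0$, acting componentwise on vectors.

Multiplication by $e^{i\kappa\Phi}$ translates $\xi$ by $\zeta(s)$. Hence, modulo $O(\kappa^{-\infty})$, $\Pi$ is microlocally the identity at a fixed distance above the curve, and zero at a fixed distance below it. We measure the size of $W$ on the curve by
$$[W]_\rho=\sum_\mu e^{-\rho|\mu|}\,|\langle W,e_\mu\rangle| .$$
We write $\|b\|_\rho$ for the supremum of $|b|$ on the strip $|\operatorname{Im}s|<\rho$.

### 4.1 Comparison of two curves

A tilde marks the objects attached to a second curve of the family.

**Lemma 4.1.** *There are $\eta,\rho_0,c_1>0$ with the following property. If two distinct curves satisfy $\sup_{\mathbb R}|\tilde\zeta-\zeta|\le\eta$, then $\tilde I\ne I$ and*
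$$|\tilde\zeta-\zeta|\le C|\tilde I-I|,\qquad \operatorname{Re}\frac{\tilde\zeta-\zeta}{\tilde I-I}\ge c_1\qquad\text{on }|\operatorname{Im}s|\le\rho_0,\tag{4.1}$$
$$|\tilde\omega-\omega|\le C|\tilde I-I|,\qquad |\tilde\alpha-\alpha+(\tilde I-I)\tilde\omega|\le C|\tilde I-I|^2.\tag{4.2}$$
*If $\tilde I>I$, then for all $\mu,\tilde\mu$,*
$$|\langle\tilde e_{\tilde\mu},e_\mu\rangle|\le\exp\big(-\rho_0(c_1\kappa(\tilde I-I)+\tilde\mu-\mu)\big).\tag{4.3}$$
*These statements remain true if $\rho_0$ is decreased.*

*Proof.* Use the area-preserving coordinates $\theta$ and $Y=(\xi-\zeta(s))/\theta'(s)$. In them,
$$\mathcal B(\theta,Y)=(\theta+\omega+O(Y),\ Y+O(Y^2)).$$
The second curve is a graph $Y=\Delta(\theta)$, and $\Delta$ has mean $\tilde I-I$.

For a small fixed $\rho$, the norm $\|\Delta\|_{4\rho}$ is uniformly bounded. By the three-lines theorem, $\|\Delta\|_{3\rho}$ is small when $\eta$ is. Invariance and Cauchy's estimate give
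$$\|\Delta(\cdot+\omega)-\Delta\|_{3\rho/2}\le C\|\Delta\|_{2\rho}^2 .$$
Expand in a Fourier series, and use the Diophantine condition and the three-lines theorem again. This gives
$$\|\Delta-(\tilde I-I)\|_\rho\le C\|\Delta\|_{2\rho}^2\le C\|\Delta\|_{3\rho}\|\Delta\|_\rho\le\tfrac14\|\Delta\|_\rho .$$
The left side is therefore at most $\frac13|\tilde I-I|$. Since $\tilde\zeta-\zeta=\theta'\cdot(\Delta\circ\theta)$, we obtain $\tilde I\neq I$, and (4.1) in a thinner strip.

In particular $\tilde T-T=O(|\tilde I-I|)$. Since $\Psi_s$ vanishes on $s=Tt$, it follows that
$$\theta(\tilde Tt)-\theta(t)=\omega+O(|\tilde I-I|),$$
$$\tilde\alpha+(\tilde\Phi-\Phi)(\tilde Tt)-(\tilde\Phi-\Phi)(t)=\Psi(t,\tilde Tt)=\alpha+O(|\tilde I-I|^2).$$
Averaging both identities against $d\tilde\theta/2\pi$ gives (4.2).

Finally, (4.1) gives $\operatorname{Im}(\tilde\Phi-\Phi)(s+i\rho_0)\ge c_1\rho_0(\tilde I-I)$ for real $s$. Moving the integral in (4.3) to $\operatorname{Im}s=\rho_0$ proves that bound. ∎

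A KAM family is a finite union of subsets of diameter at most $\eta$ in the uniform norm. One of these is again a KAM family, and from now on we always pass to it. Its curves are ordered by their actions. By (4.2), the set of actions has positive outer measure.

### 4.2 Cutting a solution along a curve

The next lemma is the main use of the analyticity of $\Gamma$. It covers all modes, including the glancing ones.

**Lemma 4.2 (Coupling across a curve).** *After decreasing $\rho_0$, each scalar entry of $M$ satisfies*
$$|\langle Me_\mu,e_{\mu'}\rangle|\le\kappa^Ce^{-\rho_0(|\mu|+|\mu'|)}\qquad\text{if }\mu\ge0>\mu'\text{ or }\mu<0\le\mu'.\tag{4.4}$$
*For all $\mu,\mu'$ and all sufficiently small $y>0$,*
$$|\langle Me_\mu,e_{\mu'}\rangle|\le C(\kappa+|\mu|+|\mu'|)^4e^{-y|\mu|+Cy|\mu'|}.\tag{4.5}$$

*Proof.* The hypersingular operator is given by Maue's formula [Kr],
$$\partial_{\mathbf n}\mathcal D_\lambda=\partial_sS_\lambda\partial_s+\lambda^2\,\mathbf n\cdot S_\lambda\mathbf n .$$
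Also $(\mathbf x(s)-\mathbf x(t))\cdot\mathbf n/\ell^2$ is analytic on $\Sigma$, with the normal taken at either point. Each matrix element is therefore a finite sum of integrals
$$\iint e^{i\kappa\Psi_\lambda+i\mu t-i\mu's}\,h(\lambda\ell)\,b(t,s)\,dt\,ds,\qquad \Psi_\lambda=\frac\lambda\kappa\ell+\Phi(t)-\Phi(s),\tag{4.6}$$
taken over $\Sigma$ modulo translation by $(2\pi,2\pi)$, with $\lambda\in\{\kappa,k\}$.

Here $b$ is holomorphic near $\Sigma$ and bounded by $C(\kappa+|\mu|+|\mu'|)^2$. The function $h(x)$ is $e^{-ix}H_0^{(1)}(x)$ or $xe^{-ix}H_1^{(1)}(x)$. In both cases $|h(x)|\le C(1+|x|+|\log|x||)$ for $|\arg x|\le\pi/4$.

We claim that
$$p=-\partial_t\Psi_\lambda/\partial_s\Psi_\lambda$$
is analytic and positive on $\Sigma$, and equals one on its edges.

- For $\lambda=k$, we have $\partial_t\Psi_\lambda>0>\partial_s\Psi_\lambda$, because $\zeta>\sqrt\nu$.
- For $\lambda=\kappa$, invariance of the curve shows that $\Psi_t$ equals $s-Tt$ times an average of $\ell_{ts}$. Likewise, $-\Psi_s$ equals $T^{-1}s-t$ times an average of $\ell_{ts}$. Both averages are positive and analytic, and so is $(s-Tt)/(T^{-1}s-t)$.

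In both cases $\Psi_\lambda$ is constant along each edge, so $p=1$ there. This proves the claim, with bounds that are uniform over the family.

The vector field $X=\partial_t+p\,\partial_s$ annihilates $\Psi_\lambda$ and is tangent to the edges. Hence $X\ell/\ell$ is holomorphic near $\Sigma$. For small real $y$, the complex flow $F_y=\exp(iyX)$ satisfies, on $\Sigma$,
$$\Psi_\lambda\circ F_y=\Psi_\lambda\in\mathbb R,\qquad \ell\circ F_y=\ell\,(1+O(y)),$$
$$\operatorname{Im}(t\circ F_y)=y,\qquad C^{-1}\le\operatorname{Im}(s\circ F_y)/y\le C .$$

The integrand of (4.6) is a holomorphic 2-form where $|\arg\ell|<\pi/4$. Apply Stokes' theorem to the region swept out by $\{\epsilon\le s-t\le2\pi-\epsilon\}$ under the flow. On the two lateral faces, $dt\wedge ds=dt\wedge d(s-t)$ is $O(\epsilon)$. These faces contribute $O(\epsilon|\log\epsilon|)$, which tends to zero with $\epsilon$. We may therefore replace $\Sigma$ by $F_y(\Sigma)$ in (4.6).

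On the new surface, the exponential has modulus $\exp(-\mu y+\mu'\operatorname{Im}s)$. Taking $y>0$ if $\mu\ge0$, and $y<0$ otherwise, gives both estimates. ∎

**Lemma 4.3 (Defect of a cut eigenfunction).** *The data $U$ of an eigenfunction satisfy, for all $\mu$ and all sufficiently small $y>0$,*
$$|\langle MU,e_\mu\rangle|\le\kappa^Ce^{-y(c\kappa+\mu)}.\tag{4.7}$$
*Moreover,*
$$\varepsilon(\Pi U)\le\kappa^C[U]_{\rho_0}+e^{-c\kappa}.\tag{4.8}$$

*Proof.* Let $\mathbf y$ range over a compact set disjoint from $\Gamma$. Let $\psi(s)$ be $G_k(\mathbf x(s),\mathbf y)$, a derivative of $G_k$ of bounded order at that point, or the complex conjugate of such a function.

On $\operatorname{Im}s=-y$, the continuation of $\psi$ is bounded by $\kappa^Ce^{ky(1+Cy)}$, while $|e^{-i\kappa\Phi}|\le e^{-\kappa y(\min\zeta-Cy)}$. Since $\min\zeta>\sqrt\nu=k/\kappa$, shifting the contour gives
$$|\langle\psi,e_\mu\rangle|\le\kappa^Ce^{-y(c\kappa+\mu)} .$$
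With (2.3) this proves (4.7). Summing over $\mu\ge0$ shows that $\Pi MU$ is exponentially small in $H^2(\Gamma)$, and that $\mathcal V_o\Pi U$ is exponentially small in $H^1(\operatorname{supp}\nabla\chi)$. Finally,
$$M\Pi U=\Pi MU+(1-\Pi)M\Pi U-\Pi M(1-\Pi)U,$$
and (4.4) bounds the last two terms in $H^2(\Gamma)$ by $\kappa^C[U]_{\rho_0}$. ∎

### 4.3 Attenuation by a single curve

The reflection phase $\gamma(\xi)=-\pi/2-2\arctan(q/A_N\sigma)$ satisfies $e^{i\gamma}=-iz^*/z$. Let $\bar\gamma$ be its mean over a curve with respect to $d\theta/2\pi$. By the Diophantine condition,
$$\gamma(\zeta(s))=\bar\gamma+Q(s)-Q(Ts),\tag{4.9}$$
where $Q$ is periodic, holomorphic and uniformly bounded in a fixed strip. Put
$$E_\mu=\kappa\alpha+\bar\gamma-\mu\omega .$$

**Definition 4.4.** A curve is *detuned* at the frequency $\kappa$ if $|1-e^{iE_\mu}|\ge\kappa^{-1/4}$ for all $\mu\in\mathbb Z-\kappa I$ with $|\mu|\le\log^2\kappa$.

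**Lemma 4.5 (Most curves are detuned).** *The actions of the curves that are not detuned form a set whose outer measure tends to zero as $\kappa\to\infty$.*

*Proof.* Averaging (4.9) over a second curve and using (4.1) shows that $\bar\gamma$ is a Lipschitz function of the action. For $j\in\mathbb Z$, write $E(I,j)$ for $E_\mu$ with $\mu=j-\kappa I$.

Divide the range of actions into $O(\kappa^{9/10})$ intervals of length $\kappa^{-9/10}$. Let $I,\tilde I$ be actions in the same interval, and let $|j-\kappa I|\le2\kappa^{1/10}$. By (4.2),
$$\begin{aligned}
E(\tilde I,j)-E(I,j)&=\kappa\big(\tilde\alpha-\alpha+(\tilde I-I)\tilde\omega\big)-(j-\kappa I)(\tilde\omega-\omega)+O(|\tilde I-I|)\\
&=O(\kappa^{-4/5}).
\end{aligned}$$

Keep $I$ fixed, and suppose that the curve with action $\tilde I$ is not detuned. Then some integer $j$ with $|j-\kappa\tilde I|\le\log^2\kappa$ has $|1-e^{iE(I,j)}|\le2\kappa^{-1/4}$. At most one $j$ in the range $|j-\kappa I|\le2\kappa^{1/10}$ has this property. Indeed, distinct $j,j'$ in that range satisfy $|1-e^{i(j-j')\omega}|\ge c\kappa^{-1/5}$.

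Each interval therefore contributes outer measure at most $2\kappa^{-1}\log^2\kappa$. The total is $O(\kappa^{-1/10}\log^2\kappa)$. ∎

**Lemma 4.6 (A detuned curve gains any power).** *For every $N$ there are $\rho_N,c_N>0$ such that the data $U$ of an eigenfunction satisfy*
$$[U]_{\rho_0}\le\kappa^{-N}[U]_{\rho_N}+e^{-c_N\kappa}$$
*on every curve that is detuned at its frequency.*

*Proof.* By finite iteration, it suffices to show that for each small $\rho>0$ there are $\rho',c>0$ with
$$[U]_{2\rho}\le C\kappa^{-1/4}[U]_{\rho'}+e^{-c\kappa}.\tag{4.10}$$

Call $\phi$ an *amplitude* if it is holomorphic in a strip and $e^{-i\kappa\Phi}\phi$ is periodic. The coefficients of $e^{-i\kappa\Phi}\phi$ in the basis $\bar e_\mu$ are then $O(e^{-\rho|\mu|}\|\phi\|_\rho)$. With $U=(f,g)$, put
$$F_1(\phi)=\int_{\mathbb T} fe^{-i\kappa\Phi}\phi\,ds,\qquad F_2(\phi)=\int_{\mathbb T} ge^{-i\kappa\Phi}\phi\,ds .$$

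Let $\|\phi\|_\rho\le1$. For $j=1,2$, consider the functional
$$W\mapsto\int(M_jW)e^{-i\kappa\Phi}\phi\,ds .$$
By (4.7) with $y=\rho/2$, its value at $U$ is exponentially small.

Its leading term is given by (2.5), with the multipliers evaluated at $\xi=\zeta(s)$. Since $\Psi_{ss}=-\ell_{ts}/T'$ on $s=Tt$, stationary phase gives, for the transpose of $\mathcal U$,
$$\mathcal U^{\mathsf T}(e^{-i\kappa\Phi}\phi)=e^{-i\kappa\Phi}\,e^{i\kappa\alpha}\sqrt{T'}\,\phi\circ T+O(\kappa^{-1}).$$

Evaluate the difference between the functional and its leading term on $e_\mu$, in either component. The result is $O(\kappa^{-1})$ by Lemma 2.3. It is also $O(\kappa^Ce^{-c|\mu|})$, by (4.5) and the analyticity of the leading term. A weighted geometric mean of the two bounds is $C\kappa^{-1/2}e^{-\rho'|\mu|}$.

Write $\approx$ for equality up to $C\kappa^{-1/2}[U]_{\rho'}+e^{-c\kappa}$, where $\rho'$ and $c$ depend on $\rho$. The second line of (2.5) now gives the first relation below. Substituting it into the first line of (2.5) gives the second:
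$$F_2(\phi)\approx-F_1(q\phi/A_N),\qquad F_1(z\mathcal L\phi)\approx0,\tag{4.11}$$
where
$$\mathcal L\phi=\phi-e^{i\kappa\alpha+i\gamma}\sqrt{T'}\,\phi\circ T .$$

By (4.9), the amplitudes $\phi_\mu=\sqrt{\theta'}\,e^{iQ-i\mu\theta}$ satisfy $\mathcal L\phi_\mu=(1-e^{iE_\mu})\phi_\mu$. Given an amplitude $b$ with $\|b\|_\rho\le1$, expand $b/z=\sum b_\mu\phi_\mu$, where $|b_\mu|\le Ce^{-c|\mu|}$. Set
$$\phi=\sum_{|\mu|\le\log^2\kappa}\frac{b_\mu\phi_\mu}{1-e^{iE_\mu}} .$$
In a thinner strip, whose width depends only on $\rho$, we have $\phi=O(\kappa^{1/4})$ and $b-z\mathcal L\phi=O(\kappa^{-\infty})$.

Apply the second relation in (4.11) in that strip. It bounds $F_1(b)$ by the right side of (4.10). The first relation then does the same for $F_2(b)$. Taking $b=e^{-\rho|\mu|}e^{-i\mu s}$, multiplying by $e^{-\rho|\mu|}$ and summing over $\mu$ proves (4.10). ∎

## 5 Separation of frequencies

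The billiard map may have islands and chaotic layers between its KAM curves. We control modes in these regions through the speed at which their frequencies move with $\nu$.

### 5.1 Quasimodes in a band

Take a curve $\mathcal C_*$ of a KAM family whose action $I_*$ is a point of outer density of the set of actions. For small $\delta>0$, choose curves $\mathcal C_\pm$ with $\pm(I_\pm-I_*)\in(3\delta,4\delta)$. We call the closed region $Z$ between them a *band* about $\mathcal C_*$. The curves with $|I-I_*|\le2\delta$ are its *inner curves*.

**Definition 5.1.** An *$N$-quasimode in $Z$* at the frequency $\kappa$ is a smooth $W$ with $\|W\|_\Gamma=1$ and
$$\varepsilon(W)+\|(1-\Pi_-)W\|_{H^2(\Gamma)}+\|\Pi_+W\|_{H^2(\Gamma)}\le\kappa^{-N}.$$

Let $\Pi',\Pi''$ belong to inner curves, and let $W=(\Pi'-\Pi'')U$. Then $\Pi_+W=\Pi_+(1-\Pi'')U-\Pi_+(1-\Pi')U$, so (4.3) gives
$$\|(1-\Pi_-)W\|_{H^2(\Gamma)}+\|\Pi_+W\|_{H^2(\Gamma)}\le e^{-c\kappa}\|U\|_\Gamma .\tag{5.1}$$

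For a probability measure $\mathfrak m$ with compact support in $\mathcal T$, put
$$V(\mathfrak m,\nu)=\frac{\int q^{-1}|z|^{-2}\,d\mathfrak m}{\int(\mathbf x\cdot\mathbf n)\,\sigma\,d\mathfrak m}.$$

**Lemma 5.2 (Mass outside the obstacle).** *Let $N\ge10$, and take a sequence of $N$-quasimodes $W$ in a band $Z\subset\mathcal T$, with $\kappa\to\infty$. Along a subsequence, $\|v[W]\|_{\Omega_i}$ has a finite positive limit, and*
$$\kappa\,\|v[W]\|_{\Omega_o}^2\big/\|v[W]\|_{\Omega_i}^2\longrightarrow V(\mathfrak m,\nu)$$
*for some $\mathcal B$-invariant probability measure $\mathfrak m$ on $Z$.*

*Proof.* Up to $O(\kappa^{-N})$ in $H^2(\Gamma)$, the pair $W=(f,g)$ is microlocalised in $Z$. By (2.5),
$$g=-qf/A_N+o(1),\qquad zf=-i\,\mathcal Uz^*f+o(1).$$
Pass to a subsequence along which $f$ has a semiclassical measure $\mathfrak m_f$. It is supported in $Z$, and is nonzero by the first relation. By the second relation and Egorov's theorem, $|z|^2\mathfrak m_f$ is invariant. Let $\mathfrak m$ be its normalisation.

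Write $v=v[W]$. From (2.6),
$$\kappa\|v\|_{\Omega_o}^2\to\frac12\int q^{-1}d\mathfrak m_f .$$
Rellich's identity in $\Omega_i$ (see [MS, §4]) reads
$$2\kappa^2\|v\|_{\Omega_i}^2=\int_\Gamma(\mathbf x\cdot\mathbf n)\big(|\partial_{\mathbf n}v|^2-|\partial_sv|^2+\kappa^2|v|^2\big)+2(\mathbf x\cdot\mathbf x')\operatorname{Re}\big(\overline{\partial_sv}\,\partial_{\mathbf n}v\big).$$
After division by $\kappa^2$, the last term tends to zero, because its symbol $i\xi q/A_N$ is imaginary. Hence
$$\|v\|_{\Omega_i}^2\to\frac12\int(\mathbf x\cdot\mathbf n)\big(\sigma^2+q^2/A_N^2\big)\,d\mathfrak m_f=\frac12\int(\mathbf x\cdot\mathbf n)\,\sigma|z|^2\,d\mathfrak m_f>0 .$$
The ratio of the two limits is $V(\mathfrak m,\nu)$. ∎

### 5.2 The exceptional set

Give $H=H_0^1(B_R)$ the inner product
$$\langle u,v\rangle_H=A_N\int_{\Omega_i}\nabla u\cdot\nabla\bar v+\int_{B_R\cap\Omega_o}\nabla u\cdot\nabla\bar v .$$
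Define compact non-negative operators on $H$ by
$$\langle K^iu,v\rangle_H=A_N\int_{\Omega_i}u\bar v,\qquad \langle K^ou,v\rangle_H=\int_{B_R\cap\Omega_o}u\bar v .$$
None of these objects depends on $\nu$. The eigenvalues of $K_\nu=K^i+\nu K^o$ are the numbers $\kappa^{-2}$, where $\kappa$ runs over the frequencies.

Call $\nu$ *$(N,\kappa)$-degenerate* if there are unit vectors $v_1,v_2\in H$ with
$$\|(K_\nu-\kappa^{-2})v_j\|_H\le\kappa^{-N}\quad(j=1,2),\qquad \langle K^ov_1,v_1\rangle_H-\langle K^ov_2,v_2\rangle_H\ge\kappa^{-4}.$$
Let $\mathcal E_0$ be the set of $\nu\in(0,1)$ that, for every $N$, are $(N,\kappa)$-degenerate for arbitrarily large $\kappa$.

**Lemma 5.3.** *The set $\mathcal E_0$ has Hausdorff dimension zero.*

*Proof.* Let $\Lambda_m(\nu)$ be the supremum of $\operatorname{tr}(QK_\nu)$ over orthogonal projections $Q$ of rank $m$. This is a convex function on $\mathbb R$, with slopes in $[0,m\|K^o\|]$. For $\nu>0$, Ky Fan's principle identifies it with the sum of the $m$ largest eigenvalues of $K_\nu$.

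Fix $N\ge20$, and let $r$ be large. Put $\epsilon=r^{-N/2}$ and $\beta=\frac12(2r)^{-4}$. Suppose that $\nu$ is $(N,\kappa)$-degenerate for some $\kappa\in[r,2r]$.

Project $v_1,v_2$ onto the spectral subspace of $K_\nu$ for $[\kappa^{-2}-\epsilon,\kappa^{-2}+\epsilon]$, and normalise. This changes them by $O(\epsilon)$. Let $Q_j$ project onto the span of the new $v_j$ and all eigenvectors above this interval. The two projections have the same rank $m\le Cr^2$, and
$$\operatorname{tr}(Q_jK_\nu)\ge\Lambda_m(\nu)-2\epsilon,\qquad \operatorname{tr}\big((Q_1-Q_2)K^o\big)\ge\beta .$$
Take $\tau=8\epsilon/\beta$. Testing with $Q_1$ at $\nu+\tau$, and with $Q_2$ at $\nu-\tau$, gives
$$\Lambda_m(\nu+\tau)+\Lambda_m(\nu-\tau)-2\Lambda_m(\nu)\ge\tau\beta-4\epsilon=\tau\beta/2 .$$
The slope of $\Lambda_m$ thus increases by at least $\beta/2$ on $[\nu-\tau,\nu+\tau]$. For each $m$ there can be at most $Cr^6$ disjoint intervals with this property.

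All the $\nu$ under consideration are therefore covered by $Cr^8$ intervals of length $Cr^{4-N/2}$. Summing over dyadic $r$ gives $\dim\mathcal E_0\le8/(N/2-4)$. Now let $N\to\infty$. ∎

The superscripts $t$ and $b$ below stand for "trap" and "barrier".

**Proposition 5.4 (Two bands with no common frequency).** *For all $\nu\in(0,1)$ outside a set of Hausdorff dimension zero, there are bands $Z^t,Z^b\subset\mathcal T$, with $Z^t$ strictly above $Z^b$, and a number $N_0$ with the following property. At no sufficiently large $\kappa$ do both bands contain an $N_0$-quasimode.*

*Proof.* Given $\xi_*<1$, Lemma 2.2 provides a KAM family in $\{\xi>\xi_*\}$. It also provides a second family, on which $\xi$ exceeds its supremum over the first. Choose density curves $\mathcal C^b$ and $\mathcal C^t$ in these families, with invariant probability measures $\mathfrak m^b$ and $\mathfrak m^t$.

Let $\nu_*=\min(\zeta^b)^2$. Both $V(\mathfrak m^b,\nu)$ and $V(\mathfrak m^t,\nu)$ are real-analytic for $0<\nu<\nu_*$. As $\nu\uparrow\nu_*$, the second stays bounded. The first tends to infinity by Fatou's lemma, because for $\nu=\nu_*$ we have $q\le C|s-s_0|$ near a minimum point $s_0$ of $\zeta^b$. The two functions therefore agree at only countably many points.

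Make these choices for a sequence $\xi_*\to1$. Discard all the resulting countable sets, together with $\mathcal E_0$.

For a remaining $\nu$, take one of the pairs with $\xi_*>\sqrt\nu$. As a band shrinks to its central curve, every invariant probability measure on it converges weakly to the unique one on that curve. We can therefore fix bands for which
$$|V(\mathfrak m,\nu)-V(\mathfrak m',\nu)|\ge c>0$$
for all invariant probability measures $\mathfrak m$ on $Z^t$ and $\mathfrak m'$ on $Z^b$. Choose $N_0\ge10$ such that $\nu$ is not $(N_0,\kappa)$-degenerate for any large $\kappa$.

Suppose that both bands contain $N_0$-quasimodes along a sequence $\kappa\to\infty$. By (2.4) and Lemma 5.2, along a subsequence the associated functions $v$ satisfy
$$\|(K_\nu-\kappa^{-2})v\|_H\le C\kappa^{-N_0},\qquad \|v\|_H^2=(A_N+o(1))\,\kappa^2\|v\|_{\Omega_i}^2\asymp\kappa^2,$$
$$\langle K^ov,v\rangle_H/\|v\|_H^2=A_N^{-1}\kappa^{-3}\big(V(\mathfrak m,\nu)+o(1)\big).$$
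The last quantity differs by at least $c\kappa^{-3}$ between the two bands. So $\nu$ is $(N_0,\kappa)$-degenerate for arbitrarily large $\kappa$, a contradiction. ∎

We let $\mathcal E$ consist of the numbers $n_i=1/\nu$ excluded in Proposition 5.4.

## 6 Proofs of the main results

Fix $n_i\notin\mathcal E$, and take the bands and the number $N_0$ from Proposition 5.4.

**Proposition 6.1 (Curves in series).** *Let $U$ be the data of an eigenfunction with large frequency $\kappa$. Suppose that $Z^t$ contains an $N_0$-quasimode at this frequency. Then some inner curve of $Z^b$ satisfies*
$$\varepsilon(\Pi U)\le e^{-c\kappa}.$$

*Proof.* By Lemma 4.5, the actions of the detuned inner curves of $Z^b$ have outer measure bounded below. We can therefore choose detuned inner curves $\mathcal C_0,\dots,\mathcal C_J$ with
$$I_{j+1}-I_j\ge\kappa^{-1}\log\kappa,\qquad J\asymp\kappa/\log\kappa .$$
Attach the subscript $j$ to the objects belonging to $\mathcal C_j$, and put
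$$a_j=[U]_{j,\rho_0},\qquad d_j=\min(j,J-j).$$

*Step 1: the region between two curves.* Let $1\le l\le d_j$ and $W=(\Pi_{j-l}-\Pi_{j+l})U$. By Proposition 5.4, no multiple of $W$ is an $N_0$-quasimode in $Z^b$. Hence (5.1) and (4.8) give
$$\|W\|_\Gamma\le\kappa^{N_1}(a_{j-l}+a_{j+l})+e^{-c\kappa},\tag{6.1}$$
with $N_1$ independent of $j$ and $l$.

*Step 2: coefficients on the middle curve.* Write
$$U=(1-\Pi_{j-l})U+W+\Pi_{j+l}U,$$
and let $|\mu|\le c_1l\log\kappa$. Expand the first and last terms in the bases of their own curves. By (4.3),
$$|\langle(1-\Pi_{j-l})U,e_{j,\mu}\rangle|\le a_{j-l},\qquad |\langle\Pi_{j+l}U,e_{j,\mu}\rangle|\le a_{j+l}.$$
Together with (6.1), this yields
$$|\langle U,e_{j,\mu}\rangle|\le2\kappa^{N_1}(a_{j-l}+a_{j+l})+e^{-c\kappa}\qquad\text{for }|\mu|\le c_1l\log\kappa.\tag{6.2}$$

*Step 3: iteration.* Apply Lemma 4.6 with $N=N_1+3$, and put $\beta=\min(1,c_1\rho_N)$. In the sum defining $[U]_{j,\rho_N}$, use (6.2) on each of the ranges
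$$c_1(l-1)\log\kappa\le|\mu|<c_1l\log\kappa,\qquad 1\le l\le d_j .$$
For the remaining $\mu$, use $\|U\|_\Gamma\le C\kappa$. We obtain
$$a_j\le\kappa^{-2}\sum_{l=1}^{d_j}\kappa^{-\beta(l-1)}(a_{j-l}+a_{j+l})+\kappa^{-\beta d_j}+e^{-c\kappa},\qquad 0\le j\le J.\tag{6.3}$$

Choose $\beta'\in(0,\beta/2]$, independent of $\kappa$, so that $\kappa^{\beta'J}\le e^{c\kappa}$. Let $a_*=\max_j\kappa^{\beta'd_j}a_j$. Since $d_j\le d_{j\pm l}+l$, inequality (6.3) gives
$$a_*\le2\kappa^{-2}a_*\sum_{l\ge1}\kappa^{-\beta(l-1)+\beta'l}+2\le\tfrac12a_*+2 .$$
For $j=\lfloor J/2\rfloor$ we conclude that $a_j\le4\kappa^{-\beta'\lfloor J/2\rfloor}\le e^{-c'\kappa}$. The result follows from (4.8). ∎

**Proposition 6.2 (Exponentially accurate quasimodes).** *For every large $r$ there are at least $cr^2$ pairs $(k_m,v_m)$ with the following properties. We have $\sqrt{n_i}\,k_m\in[r/2,4r]$, and $v_m$ is a unit vector in the domain of $P$, supported in $\operatorname{supp}\chi$. Moreover,*
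$$\|(P-k_m^2)v_m\|\le e^{-cr},\qquad \Big\|\sum b_mv_m\Big\|\ge r^{-C}\Big(\sum|b_m|^2\Big)^{1/2}\quad\text{for all }b_m\in\mathbb C.\tag{6.4}$$

*Proof. Step 1: wave packets.* Pick $(s_0,\xi_0)\in\mathcal C^t$. Let $\mathbf d$ be the inward unit vector at $\mathbf x(s_0)$ with tangential component $\xi_0$. Choose $\chi_0\in C_c^\infty(\Omega_i)$, supported close to an interior point of the corresponding chord and equal to one on a small square.

Put $\varphi_{\mathbf p}=\chi_0e^{i\mathbf p\cdot\mathbf x}$. Here $\mathbf p$ runs over the points of the Fourier lattice of that square for which $r\le|\mathbf p|\le2r$ and $\mathbf p/|\mathbf p|$ is close to $\mathbf d$. There are $\asymp r^2$ such points. By orthogonality on the square,
$$\Big\|\sum b_{\mathbf p}\varphi_{\mathbf p}\Big\|^2\ge c\sum|b_{\mathbf p}|^2.\tag{6.5}$$

For $\kappa\in[r/2,4r]$, let $\psi=\int G_\kappa(\cdot,\mathbf y)\overline{\varphi_{\mathbf p}(\mathbf y)}\,d\mathbf y$, and put $\Theta_{\mathbf p}=(-\overline{\partial_{\mathbf n}\psi},\kappa\bar\psi)|_\Gamma$. Then
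$$\int_{\Omega_i}(\mathcal V_iW)\,\overline{\varphi_{\mathbf p}}=\langle W,\Theta_{\mathbf p}\rangle,\qquad \|\Theta_{\mathbf p}\|_\Gamma\le C\kappa.\tag{6.6}$$
The phase $\kappa|\mathbf x(s)-\mathbf y|-\mathbf p\cdot\mathbf y$ is stationary in $\mathbf y$ only if $\mathbf y-\mathbf x(s)$ points in the direction of $\mathbf p$. Hence $\Theta_{\mathbf p}$ is microlocalised in a neighbourhood of $(s_0,\xi_0)$.

We make our choices so that this neighbourhood lies strictly between the curves with $I-I^t\in(-2\delta,-\delta)$ and those with $I-I^t\in(\delta,2\delta)$. Here $\delta$ is the parameter of the band $Z^t$.

*Step 2: selection of eigenfunctions.* Let $(u_m)$ be an orthonormal basis of eigenfunctions, and put $\mathsf A_{m\mathbf p}=\int u_m\overline{\varphi_{\mathbf p}}$. By (6.5) and Parseval's identity, the least singular value of $\mathsf A$ is bounded below.

Since $\|(\Delta+|\mathbf p|^2)^2\varphi_{\mathbf p}\|\le Cr^2$, the rows with frequency outside $[r/2,4r]$ have Hilbert–Schmidt norm $O(r^{-1})$. The same holds for those remaining rows whose entries are all smaller than $r^{-3}$ in modulus. Delete both sets. This leaves $O(r^2)$ rows, and the least singular value is still bounded below.

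Choose a square submatrix $\mathsf A'$, containing all the columns, whose determinant has maximal modulus. By Cramer's rule, each remaining row is a combination of the rows of $\mathsf A'$ with coefficients of modulus at most one. The least singular value of $\mathsf A'$ is therefore at least $cr^{-2}$.

*Step 3: cutting.* Let $u_m$ correspond to a row of $\mathsf A'$, with data $U$ and frequency $\kappa=\sqrt{n_i}\,k_m$. By Lemma 4.5, there are detuned curves with $I'-I^t\in(-2\delta,-\delta)$ and $I''-I^t\in(\delta,2\delta)$. Put $W=(\Pi'-\Pi'')U$.

By (2.3), (6.6) and the microlocalisation of $\Theta_{\mathbf p}$,
$$\langle W,\Theta_{\mathbf p}\rangle=\mathsf A_{m\mathbf p}+O(r^{-\infty}).$$
Thus $\|W\|_\Gamma\ge cr^{-4}$. Lemmas 4.3 and 4.6 give $\varepsilon(W)=O(r^{-\infty})$. With (5.1), this shows that $W/\|W\|_\Gamma$ is an $N_0$-quasimode in $Z^t$.

Proposition 6.1 now provides an inner curve of $Z^b$ with $\varepsilon(\Pi U)\le e^{-c\kappa}$. By (2.4), the function $\tilde v_m=v[\Pi U]$ satisfies $\|(P-k_m^2)\tilde v_m\|\le e^{-cr}$. Its norm is at most $r^C$, since the layer potentials are polynomially bounded.

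The curve lies strictly below $Z^t$, so $\Pi\Theta_{\mathbf p}=\Theta_{\mathbf p}+O(r^{-\infty})$. Hence
$$\int\tilde v_m\overline{\varphi_{\mathbf p}}=\mathsf A'_{m\mathbf p}+O(r^{-\infty}).$$
It follows that $\|\sum b_m\tilde v_m\|\ge cr^{-3}(\sum|b_m|^2)^{1/2}$. Normalising the $\tilde v_m$ gives (6.4). ∎

*Proof of Theorem 3.1.* Each $v_m$ has compact support, so it is the outgoing solution with source $(P-k_m^2)v_m$. Since $\chi_1=\chi_2=1$ on that support,
$$R_\chi(k_m)(P-k_m^2)v_m=v_m .$$
Apply Proposition 6.2 with $r$ replaced by $2\sqrt{n_i}\,r$. ∎

*Proof of Theorem 3.2.* We use the following case of Stefanov's theorem [St, Theorem 3], which refines [TZ], applied to the semiclassical black-box operator $r^{-2}P$.

> Suppose that, for each large $r$, there are $m(r)$ unit vectors $v_j$ in the domain of $P$, supported in a fixed ball, and numbers $k_j\in[2r,16r]$, with $\|(P-k_j^2)v_j\|\le e^{-cr}$. Suppose that the $v_j$ stay linearly independent under all perturbations of norm at most $r^{-N}$, with $N$ fixed. Then, for large $r$, there are at least $m(r)$ resonances in $[r,32r]-i[0,e^{-cr/2}]$.

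Proposition 6.2, with $r$ replaced by $4\sqrt{n_i}\,r$, supplies $m(r)\asymp r^2$ such vectors. The second inequality in (6.4) gives the required independence with $N=C+2$. Finally, there are no positive real resonances, by uniqueness for (2.2) [MS, §2]. ∎

*Proof of Corollary 3.3.* Take a pair $(k,v)$ from Proposition 6.2 with $r=C\log t$, where $C$ is so large that $te^{-cr}\to0$ as $t\to\infty$. By (6.4), $\|v\|_{H^1}\asymp k\asymp\log t$.

The function $k^{-1}\sin(kt)\,v$ is supported in $B_R$, and its energy norm is comparable to one at all times. By Duhamel's formula, it differs from the solution with data $(0,v)$ by $O(te^{-cr})$ in the energy norm. Dividing by $\|v\|_{H^1}$ proves the claim. ∎
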